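\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\proofof}[1]{\noindent\underline{Proof of #1.}\par\noindent}

\title{A short proof of well-posedness for the anyon Boltzmann equation in a slab.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
Arkeryd and Nouri proved that the Boltzmann equation for anyons in a periodic slab is
globally well posed in $L^1$ for large data. A shorter, self-contained proof is given.
It uses neither the Bony functional nor a sequence of approximate equations, and the
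solution is the fixed point of a single contraction. The stability constant depends on
only one of the two solutions compared.

\footnotetext[1]{Key words: anyon, Haldane statistics, quantum Boltzmann equation,
large data, $L^1$ stability.}

\section{Anyons and their kinetic equation.}

In the plane, the interchange of two identical quantum particles may multiply their wave
function by an arbitrary phase \cite{LM}. Such particles are called anyons. Haldane
\cite{H} described fractional statistics through an exclusion principle with a parameter
$\alpha$, ranging from bosons ($\alpha=0$) to fermions ($\alpha=1$), and Wu \cite{W}
computed the equilibria. A kinetic equation with these equilibria was proposed by
Bhaduri, Bhalerao and Murthy \cite{BBM}. It is built on the filling factor
\[
F(y)=(1-\alpha y)^{\alpha}\big(1+(1-\alpha)y\big)^{1-\alpha},
\qquad 0\le y\le \tfrac1\alpha .
\]
For $v,v_*\in\R^2$ and $n\in S^1$, let
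\[
v'=v-[(v-v_*)\cdot n]\,n,\qquad v'_*=v_*+[(v-v_*)\cdot n]\,n,
\]
and let $u,u_*,u',u'_*$ be the values of a function $u$ at $v,v_*,v',v'_*$. The collision
operator is $Q(u)=Q^+(u)-u\,\nu(u)$, where
\begin{equation}
Q^+(u)=\int B\,u'u'_*F(u)F(u_*)\,dv_*dn,\qquad
\nu(u)=\int B\,u_*F(u')F(u'_*)\,dv_*dn .
\end{equation}
Here $dn$ is the uniform probability measure on $S^1$. The kernel $B$ is a measurable
function of $|v-v_*|$ and $|\cos\theta|$, with $\theta$ the angle from $v-v_*$ to $n$.

For fermions, space-dependent existence results go back to Dolbeault \cite{D} and Lions
\cite{L}. For $0<\alpha<1$ there is the further difficulty that $F$ has infinite slope at
$\frac1\alpha$. The space-homogeneous problem was solved by Arkeryd \cite{A}, and the
large data problem in a slab by Arkeryd and Nouri \cite{AN1}. Their proof starts from a
sequence of regularized equations. A version of the Bony functional \cite{B,CI} and a
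non-concentration estimate in $x$ lead to a bound on the mass density. The
approximations are then shown to converge, and energy conservation is recovered from two
estimates for large velocities. The later papers on bosons \cite{AN2} and on
three-dimensional velocities \cite{AN3} also rely on the Bony functional, unless the
kernel decays at infinity.

For other collision operators, and data with pointwise decay in $v$, the mass density was
recently controlled by Zhu \cite{Z} (classical hard spheres in one space dimension, with
a functional of Bony type) and by Golding and Henderson \cite{GH} (the
Landau--Fermi--Dirac equation, with the Pauli bound). The present paper gives a new proof
of the theorem of \cite{AN1}. No result from the papers above is assumed.

\section{The main result.}

Let $0<\alpha\le1$ and $\T=\R/\mathbb{Z}$. The norm of $L^1=L^1(\T\times\R^2)$ is written
$\|\cdot\|$. Inequalities between functions of $(x,v)$ hold almost everywhere, and suprema
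and infima in $x$ are essential ones.

The hypotheses are those of \cite{AN1}. For some positive $B_0,\gamma,\gamma',c_B$,
\begin{align}
&0\le B\le B_0,\label{B1}\\
&B=0\quad\text{unless}\quad |v-v_*|\ge\gamma\ \text{ and }\
\gamma'\le|\cos\theta|\le1-\gamma',\label{B2}\\
&\int B\,dn\ge c_B\quad\text{when}\quad |v-v_*|\ge\gamma .\label{B3}
\end{align}
The initial value $f_0$ is measurable on $\T\times\R^2$, with $0<f_0\le\frac1\alpha$ and
\begin{equation}\label{f0}
E:=\int|v|^2f_0\,dxdv<\infty,\quad
c_0:=\int\sup_xf_0\,dv<\infty,\quad
m(v):=\inf_xf_0>0\ \text{ a.e.}
\end{equation}
The Cauchy problem is
\begin{equation}\label{eq}
\partial_tf+v_1\partial_xf=Q(f),\qquad f(0)=f_0,\qquad (x,v)\in\T\times\R^2 .
\end{equation}
Set $f^\sharp(t,x,v)=f(t,x+tv_1,v)$. A \emph{strong solution} on $[0,T]$ is a function
$f\in C([0,T];L^1)$ such that $0\le f\le\frac1\alpha$,
$Q(f)\in L^1([0,T]\times\T\times\R^2)$, and
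\[
f^\sharp(t)=f(0)+\int_0^tQ(f)^\sharp(s)\,ds,\qquad 0\le t\le T .
\]

\begin{theorem}\label{main}
Assume (\ref{B1})--(\ref{f0}). Then (\ref{eq}) has a unique strong solution
$f\in C([0,\infty[;L^1)$. It satisfies $f^\sharp\in C^1([0,\infty[;L^1)$, and its mass,
momentum and energy are constant in time. For every $T>0$ there are $b_T>0$ and $C_T>0$
such that
\begin{equation}\label{range}
0<f(t)\le\frac1\alpha-b_Tt,\qquad 0\le t\le T,
\end{equation}
and such that every strong solution $g$ on $[0,T]$, whatever its initial value, satisfies
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|f(t)-g(t)\|\le C_T\|f_0-g(0)\| .
\end{equation}
\end{theorem}

\noindent\underline{\bf Remarks.}\\
The bounds stated in \cite[Theorem 2.1]{AN1} are contained in (\ref{range}). Indeed
$0<f(t)<\frac1\alpha$ for $t>0$, and for any $0<t_m<T$ one has
$f\le\frac1\alpha-\eta_T$ on $[t_m,T]$, with $\eta_T=b_Tt_m$.\\
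The constant $C_T$ does not depend on $g$, and $g(0)$ need not satisfy (\ref{f0}). In
particular, uniqueness holds with no assumption on the energy or the mass density of $g$.

\medskip
Two observations shorten the proof. First, for $v\in\R^2$ the exclusion bound
$f\le\frac1\alpha$ implies
\[
\Big(\int f\,dv\Big)^2\le\frac{4\pi}{\alpha}\int|v|^2f\,dv .
\]
So the energy alone bounds the total collision rate at every time, and the Bony
functional is not needed. Second, the two bounds to be proved, $\int f\,dv\le K$ and
$f\le\frac1\alpha-bt$, can be imposed inside $Q$. The truncated equation is globally
Lipschitz in $L^1$, with a constant integrable in time. For suitable $K$ and $b$ the
truncation never acts, so there is no limit to take.

Several ideas are kept from \cite{AN1}. These are the quantity
$\int\sup_{t,x}f^\sharp dv$, the geometric facts (\ref{cross}) and (\ref{avg}), and the
linear initial layer with its integrable singularity $t^{\alpha-1}$. So is the conversion
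of a time integral along a characteristic into a space integral, an idea from discrete
velocity models \cite{T}. The interpolation inequality above is classical. Truncating the
unknown inside $Q$ at a fixed level is a familiar device for fermions (cf.\ \cite{D}).
Using conservation laws to reduce an estimate of $|f-g|$ to one of its positive part is
borrowed from the space-homogeneous theory (cf.\ \cite{Lu,LuM}).

In Section 3 the truncated equation is solved, and its mass density is bounded
independently of the truncation. In Section 4 the truncation is removed and the theorem
is proved.

\section{Truncation and control of mass density.}

From now on $c$ stands for positive constants depending only on
$\alpha,B_0,\gamma,\gamma'$. The norm of $L^p(\R^2)$ is written $|\cdot|_p$, and
$y_+=\max(y,0)$. Let
\[
\U=\{u\in L^1(\R^2);\ 0\le u\le\tfrac1\alpha\},\qquad
\Gamma(\varphi,\psi)=\int B\,(\varphi'\psi'_*+\psi'\varphi'_*)\,dv_*dn .
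\]
For $y,z\in[0,\frac1\alpha]$ and $\eta>0$,
\begin{align}
&1-\alpha y\le F(y)\le\tfrac1\alpha(1-\alpha y)^\alpha,\label{F1}\\
&|F(y)-F(z)|\le c\,\eta^{\alpha-1}|y-z|\qquad\text{if } y\le\tfrac1\alpha-\eta .\label{F2}
\end{align}
Indeed, the second factor of $F$ is Lipschitz with values in $[1,\frac1\alpha]$, and
$|r^\alpha-s^\alpha|\le r^{\alpha-1}|r-s|$ for $r>0$, $s\ge0$. Note that $z$ may equal
$\frac1\alpha$ in (\ref{F2}).

The measure $d\mu=B\,dvdv_*dn$ is invariant under $(v,v_*)\to(v',v'_*)$ and
$(v,v_*)\to(v_*,v)$. Hence, for $u\in\U$ and $q(u)=uu_*F(u')F(u'_*)$,
\begin{equation}\label{weak}
\int\phi\,Q(u)\,dv=\int(\phi'-\phi)\,q(u)\,d\mu
=\frac12\int(\phi'+\phi'_*-\phi-\phi_*)\,q(u)\,d\mu .
\end{equation}
This holds whenever $(|\phi|+|\phi'|)q(u)$ is $\mu$-integrable, in particular for bounded
$\phi$. The first two lemmas involve only the velocity variable.

\begin{lemma}\label{basic}
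Let $\kappa=\gamma\gamma'/\sqrt2$ and $\Lambda=3B_0/\gamma'^2$. For measurable
$\varphi,\psi\ge0$,
\begin{align}
&\max\big(|v_1-v'_1|,\,|v_1-v'_{*1}|\big)\ge\kappa\qquad\text{where } B\ne0,\label{cross}\\
&\int B\,(\varphi_*+\varphi'+\varphi'_*)\,dv_*dn\le\Lambda|\varphi|_1,
\qquad v\in\R^2,\label{avg}\\
&|\Gamma(\varphi,\psi)|_p\le\Lambda|\varphi|_1|\psi|_p,\qquad p=1,\infty,\label{Gam}\\
&|\varphi|_1^2\le4\pi|\varphi|_\infty\int|v|^2\varphi\,dv .\label{interp}
\end{align}
Moreover, for $u\in\U$,
\begin{align}
&Q^+(u)\le cF(u)|u|_1,\qquad \nu(u)\le c|u|_1,\label{point}\\
&|Q(u)|_1\le c\int|v|^2u\,dv .\label{rate}
\end{align}
\end{lemma}

\proofof{Lemma \ref{basic}}
The vectors $v-v'$ and $v-v'_*$ are the orthogonal projections of $v-v_*$ on $n$ and
$n^\perp$. Where $B\neq0$, both $|\cos\theta|$ and $|\sin\theta|\ge1-|\cos\theta|$ are at
least $\gamma'$, so both vectors have length at least $\gamma\gamma'$. One of $n$,
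$n^\perp$ has a first component of modulus at least $1/\sqrt2$. This gives (\ref{cross}).

Parametrize $n$ by $\theta$. For fixed $(v,\theta)$, the maps $v_*\to v'$ and
$v_*\to v'_*$ are similarities with Jacobians $\cos^2\theta$ and $\sin^2\theta$. This
gives (\ref{avg}), hence (\ref{point}) and the case $p=\infty$ of (\ref{Gam}). The case
$p=1$ follows from the invariance of $\mu$.

For (\ref{interp}), minimize over $R$ in
$|\varphi|_1\le\pi R^2|\varphi|_\infty+R^{-2}\int|v|^2\varphi\,dv$. Finally
$|Q(u)|_1\le2\int q(u)\,d\mu\le c|u|_1^2$, so (\ref{rate}) follows from (\ref{interp}).
\cqfd

\begin{lemma}\label{lip}
Let $u,w\in\U$ and $\eta>0$, with $u\le\frac1\alpha-\eta$. Then
\begin{align}
&|Q(u)-Q(w)|_1\le c\,\eta^{\alpha-1}\big(|u|_1+|w|_1\big)|u-w|_1,\label{lip1}\\
&\int_{\{u>w\}}\big(Q(u)-Q(w)\big)\,dv\le c\,\eta^{\alpha-1}|u|_1|u-w|_1 .\label{lip2}
\end{align}
\end{lemma}

\proofof{Lemma \ref{lip}}
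Set $D=|w-u|$ and $z=(w-u)_+$. In the identity
\[
ww_*-uu_*=u(w_*-u_*)+u_*(w-u)+(w-u)(w_*-u_*),
\]
the last term equals $zz_*$ if $w>u$ and $w_*>u_*$. Otherwise $zz_*=0$, and $D\le u$ or
$D_*\le u_*$. In all cases $|ww_*-uu_*-zz_*|\le2(uD_*+u_*D)$. Together with (\ref{F2})
and $u_*\le\frac1\alpha$, this gives $q(w)-q(u)=\sigma+r$, where
\[
\sigma=zz_*F(w')F(w'_*)\ge0,\qquad
|r|\le c\,(uD_*+u_*D)+c\,\eta^{\alpha-1}u\,(D'+D'_*).
\]
By (\ref{avg}), $\eta\le\frac1\alpha$ and $z\le\min(w,D)$,
\[
\int|r|\,d\mu\le c\,\eta^{\alpha-1}|u|_1|D|_1,\qquad \int\sigma\,d\mu\le c|w|_1|D|_1 .
\]
By (\ref{weak}), for bounded $\phi$,
\[
\int\phi\,\big(Q(u)-Q(w)\big)\,dv=\int(\phi-\phi')(\sigma+r)\,d\mu .
\]
Taking for $\phi$ the sign of $Q(u)-Q(w)$ proves (\ref{lip1}). If instead $\phi$ is the
indicator of $\{u>w\}$, then $\phi\sigma=0$ and $\phi'\sigma\ge0$. The right hand side is
then at most $\int|r|\,d\mu$, which proves (\ref{lip2}).
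\cqfd

Fix $T>0$, $K>0$ and $0<b\le\frac1{2\alpha T}$. For $0\le t\le T$ and
$\varphi\in L^1(\R^2)$, define
\[
P_t\varphi=\frac{K\,\bar\varphi}{\max(K,|\bar\varphi|_1)},\qquad\text{where}\quad
\bar\varphi=\min\Big(\varphi_+,\frac1\alpha-bt\Big).
\]
Then $0\le P_t\varphi\le\min(\varphi_+,\frac1\alpha-bt)$ and $|P_t\varphi|_1\le K$. The
map $P_t$ is $2$-Lipschitz on $L^1(\R^2)$, since $\varphi\to\bar\varphi$ is $1$-Lipschitz
and the radial retraction onto a ball of a normed space is $2$-Lipschitz. The truncated
equation is
\begin{equation}\label{trunc}
f^\sharp(t)=f_0+\int_0^tQ(u)^\sharp(s)\,ds,\qquad u(t,x,\cdot)=P_tf(t,x,\cdot).
\end{equation}

\begin{lemma}\label{exist}
Equation (\ref{trunc}) has a unique solution $f\in C([0,T];L^1)$. Its mass, momentum and
energy are constant in time, and $f^\sharp(t)\ge e^{-cKt}f_0$.
\end{lemma}

\proofof{Lemma \ref{exist}}
Apply (\ref{lip1}) with $\eta=bt$ and integrate in $x$. For $g_1,g_2\in L^1$,
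\[
\|Q(P_tg_1)-Q(P_tg_2)\|\le\ell(t)\|g_1-g_2\|,\qquad \ell(t)=cK(bt)^{\alpha-1}.
\]
The function $\ell$ is integrable on $[0,T]$, $Q(P_t0)=0$, and free transport is a
strongly continuous group of isometries of $L^1$. So (\ref{trunc}) is the fixed point
equation of a map of $C([0,T];L^1)$ into itself. This map is $\frac12$-Lipschitz for the
complete norm $\sup_t\exp(-2\int_0^t\ell)\,\|f(t)\|$, and has a unique fixed point.

We use the version of $f^\sharp$ given by the right hand side of (\ref{trunc}). For
almost every $(x,v)$ it is absolutely continuous in $t$, and
$\partial_tf^\sharp\ge-cK(f^\sharp)_+$ by (\ref{point}). Thus $e^{cKt}f^\sharp$ starts
from $f_0>0$ and does not decrease while it is positive. This proves the lower bound. In
particular $0\le u\le f$.

Let $\phi=\min(|v|^2,R)$. Since $|v'|^2\le|v|^2+|v_*|^2$, one has $\phi'-\phi\le\phi_*$,
and (\ref{weak}) gives
\[
\int\phi\,Q(u)\,dv\le cK\int\phi f\,dv .
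\]
By Gronwall's lemma and $R\to\infty$, $\int|v|^2f(t)\,dxdv\le Ee^{cKt}$. Therefore
$\int(1+|v|^2+|v_*|^2)\,q(u)\,d\mu\,dx$ is bounded on $[0,T]$. This allows (\ref{trunc})
to be integrated against $\phi=1,v_1,v_2,|v|^2$, and for these the right hand side of
(\ref{weak}) vanishes.
\cqfd

The next lemma is the central estimate. Its bound depends on neither $K$ nor $b$.

\begin{lemma}\label{density}
There is $c_1\ge1$, depending only on $\alpha,B_0,\gamma,\gamma'$, such that the solution
of (\ref{trunc}) satisfies
\[
\int\sup_{x}\,\max_{0\le t\le T}f^\sharp(t,x,v)\,dv\le K_T:=2^{\,2+c_1(1+E)T}\,c_0 .
\]
\end{lemma}

\proofof{Lemma \ref{density}}
For an interval $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$, set
$\hat f(x,v)=\max_{t\in I}f^\sharp(t,x,v)$, and define four functions of $v$,
\[
H_0=\sup_xf^\sharp(t_0),\qquad H=\sup_x\hat f,\qquad
h=\min\big(H,\tfrac1\alpha\big),\qquad a=\min\Big(\tau,\int_\T\hat f\,dx\Big).
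\]
We shall show that $|H|_1\le2|H_0|_1$ when $E\tau$ is small.

First, $a$ is small in $L^1(\R^2)$. By (\ref{trunc}),
\[
a\le\min\Big(\tau,\int_\T f(t_0)\,dx\Big)+\int_I\int_\T|Q(u)|\,dxds .
\]
Apply (\ref{interp}) to the first term and (\ref{rate}) to the second. Since $u\le f$ and
$f$ has energy $E$,
\begin{equation}\label{small}
|a|_1\le\sqrt{4\pi E\tau}+cE\tau .
\end{equation}

Next, consider the particles of velocity $\xi$ met along the characteristic
$s\to x+sv_1$. For $s\in I$,
\begin{equation}\label{along}
u(s,x+sv_1,\xi)\le\min\Big(\frac1\alpha,\ \hat f\big(x+s(v_1-\xi_1),\xi\big)\Big)
\le h(\xi).
\end{equation}
As $s$ runs through $I$, the point $x+s(v_1-\xi_1)$ covers $\T$ at most
$1+\tau|v_1-\xi_1|$ times, at speed $|v_1-\xi_1|$. So if $|v_1-\xi_1|\ge\kappa$, then
\begin{equation}\label{flux}
\int_Iu(s,x+sv_1,\xi)\,ds
\le\min\Big(\frac\tau\alpha,\ \big(\tau+\frac1\kappa\big)\int_\T\hat f(y,\xi)\,dy\Big)
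\le c\,a(\xi).
\end{equation}
By (\ref{cross}), in each collision (\ref{flux}) applies to at least one of $\xi=v'$ and
$\xi=v'_*$. Use (\ref{along}) for the other one. Exceptional null sets do not matter
here, because translations in $x$ and $(v,v_*)\to(v',v'_*)$ preserve Lebesgue measure.
Since $F$ is bounded,
\[
\int_IQ^+(u)^\sharp(s,x,v)\,ds\le c\int B\,(a'h'_*+h'a'_*)\,dv_*dn=c\,\Gamma(a,h)(v).
\]
The right hand side is independent of $x$. Hence, by (\ref{trunc}),
\begin{equation}\label{linear}
h\le H\le H_0+\mathcal{L}h,\qquad\text{where}\quad \mathcal{L}=c\,\Gamma(a,\cdot).
\end{equation}

The operator $\mathcal{L}$ is linear and order preserving. By (\ref{Gam}) and
(\ref{small}), there is $c_1\ge1$ such that its norms on $L^1(\R^2)$ and on
$L^\infty(\R^2)$ are both at most $\frac12$ when $c_1(1+E)\tau\le1$. The function $h$ is
not yet known to be integrable, but it is bounded by $\frac1\alpha$. Iterating
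(\ref{linear}) therefore gives
\[
h\le\sum_{k=0}^{j-1}\mathcal{L}^kH_0+\frac{2^{-j}}{\alpha},\qquad j\ge1 .
\]
Letting $j\to\infty$ and then integrating, we get $|h|_1\le2|H_0|_1$. By (\ref{linear})
again, $|H|_1\le|H_0|_1+\frac12|h|_1\le2|H_0|_1$.

Finally, cut $[0,T]$ into $N=\lceil c_1(1+E)T\rceil$ equal intervals. On the first one
$|H_0|_1=c_0$, and on each later one $H_0$ is at most the function $H$ of the preceding
interval. So $|H|_1\le2^kc_0$ on the $k$-th interval. The sum of these bounds is at most
$2^{N+1}c_0\le K_T$.
\cqfd

\section{Proof of the main theorem.}

Choose $K=K_T$ in (\ref{trunc}). By Lemma \ref{density}, $\int f\,dv\le K$ for every
admissible $b$. The truncation of the mass density thus does not act, and
\begin{equation}\label{umin}
u=\min\Big(f,\frac1\alpha-bt\Big).
\end{equation}
One more lemma removes the remaining truncation.

\begin{lemma}\label{layer}
If $b$ is small enough, then $f(t)\le\frac1\alpha-bt$ for $0\le t\le T$.
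\end{lemma}

\proofof{Lemma \ref{layer}}
Since $\frac1\alpha-bt\ge\frac1{2\alpha}\ge\frac m2$, Lemma \ref{exist} and (\ref{umin})
give $u\ge\frac12e^{-cKT}m$. The function $m$ is positive almost everywhere in $\R^2$.
So there are $\delta>0$ and a set $A\subset\R^2$ of finite measure $|A|$, both independent
of $b$, such that
\[
u\ge\delta\quad\text{on }[0,T]\times\T\times A,\qquad
c_B\big(|A|-\pi\gamma^2\big)\ge\Lambda K+1 .
\]
By (\ref{F1}), $F(u')F(u'_*)\ge(1-\alpha u')(1-\alpha u'_*)\ge1-u'-u'_*$. With (\ref{B3})
and (\ref{avg}), this yields
\[
\nu(u)\ge\delta\int_{A\times S^1}B\,(1-u'-u'_*)\,dv_*dn
\ge\delta\Big(c_B\big(|A|-\pi\gamma^2\big)-\Lambda K\Big)\ge\delta .
\]
Where $f>\frac1\alpha-bt$, one has $u=\frac1\alpha-bt\ge\frac12$. There, by (\ref{F1})
and (\ref{point}),
\[
Q(u)\le cK(bT)^\alpha-\frac\delta2 .
\]
As $K$ and $\delta$ do not depend on $b$, we can fix $b$ so small that the right hand
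side is at most $-b$. Then, for almost every $(x,v)$, the absolutely continuous function
$y(t)=f^\sharp(t,x,v)-\frac1\alpha+bt$ satisfies $y(0)\le0$, and $\frac{dy}{dt}\le0$
almost everywhere on $\{y>0\}$. Hence $y\le0$ on $[0,T]$.
\cqfd

\proofof{Theorem \ref{main}}
Given $T>0$, take $K=K_T$, and $b=b_T$ as in Lemma \ref{layer}. Then $u=f$, so $f$ is a
strong solution of (\ref{eq}) on $[0,T]$. By Lemmas \ref{exist} and \ref{layer}, it
satisfies the conservation laws and (\ref{range}).

Let $g$ be any strong solution on $[0,T]$. For almost every $(t,x)$ the function
$g(t,x,\cdot)$ is in $\U$, so $\int Q(g)\,dv=0$ by (\ref{weak}). Therefore
$\int(f-g)\,dxdv$ is constant in time. Write $|f-g|=2(f-g)_+-(f-g)$, differentiate
$(f-g)_+$ along characteristics, and use (\ref{lip2}) with $\eta=bs$. This gives
\begin{align*}
\|f(t)-g(t)\|
&=\|f_0-g(0)\|+2\int_0^t\int_{\{f>g\}}\big(Q(f)-Q(g)\big)\,dxdvds\\
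&\le\|f_0-g(0)\|+cK\int_0^t(bs)^{\alpha-1}\|f(s)-g(s)\|\,ds .
\end{align*}
Gronwall's lemma proves (\ref{stab}), with $C_T=\exp(cKb^{\alpha-1}T^\alpha/\alpha)$. In
particular the solution on $[0,T]$ is unique. The solutions constructed for different $T$
thus agree where they overlap, and define one solution on $[0,\infty[$.

It remains to check that $f^\sharp$ is $C^1$ in time. Let $s,t\in[0,T]$ and
$0<\varepsilon<1$. Compare both $Q(f(t))$ and $Q(f(s))$ with $Q((1-\varepsilon)f(t))$,
using (\ref{lip1}) with $\eta=\varepsilon$. Then
\[
\|Q(f(t))-Q(f(s))\|\le cK^2\varepsilon^\alpha+cK\varepsilon^{\alpha-1}\|f(t)-f(s)\| .
\]
Letting $s\to t$ and then $\varepsilon\to0$ shows that $Q(f)\in C([0,T];L^1)$. The same
then holds for $Q(f)^\sharp$, and so $f^\sharp\in C^1([0,T];L^1)$.
\cqfd

\end{document}
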